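\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\convl}{\stackrel{\mathcal{L}}{\rightarrow}}

\title{A direct proof of the null limits of distance-profile\\
goodness-of-fit statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Serrano, Garc\'ia-Portugu\'es, and Van Keilegom (2026) gave the limiting
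null laws of Kolmogorov--Smirnov and Cram\'er--von Mises statistics built
from distance profiles, for simple and composite hypotheses on a separable
metric space. We give a short proof of these laws that uses no Donsker
theorem, chaining, or almost sure representation. The Cram\'er--von Mises
limit follows from counting repeated indices, and needs no entropy or
continuity condition. The Kolmogorov--Smirnov limit follows from one
comparison of expected maxima, under a condition implied by the original
ones. We also show that the Donsker property used in the original proof is
false under the stated assumptions: the Kolmogorov--Smirnov limit can be
infinite. We prove that property under the necessary and sufficient extra
condition that the Gaussian limit be tight.
\end{abstract}

\section{Introduction}

A probability measure on a metric space can be described through the masses
it gives to balls. For a fixed center, these masses form a distribution
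function of the radius, which Dubey et al.\ (2024) call a \emph{distance
profile}. Serrano et al.\ (2026) test Goodness-Of-Fit (GOF) by comparing
empirical and hypothesized profiles with Kolmogorov--Smirnov (KS) and
Cram\'er--von Mises (CM) statistics. Their main result, stated in their
Theorems 4.1--4.3, is the asymptotic null behavior of the profile process and
of both statistics.

Their argument starts from Theorem 3 of Chen and Dubey (2025), which asserts
that balls form a Donsker class if their $L^1$ bracketing entropy is
$o(1/\varepsilon)$. The KS limit then follows by continuous mapping. For the
CM statistic, whose integrating measure is random, they add a Skorohod
construction and eight lemmas on regularized integrands and on the continuity
of Gaussian paths.

We work with the two statistics directly, and obtain the following.
\begin{enumerate}[label=(\roman*)]
\item The CM limit holds on every separable metric space. A second-moment
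bound replaces the random integrating measure by its population version, and
the central limit theorem in Hilbert space does the rest.

\item The KS limit holds under the $o(1/\varepsilon)$ bracketing condition,
and hence under the assumptions of Serrano et al.\ (2026). Finite-dimensional
convergence bounds the statistic from below, so a matching upper bound on its
\emph{mean} suffices. One layer of brackets and a Gaussian interpolation give
that bound.

\item The Donsker assertion in their Theorem 4.1 cannot be proved as stated.
Section~\ref{sec:example} gives a model that satisfies all of their
assumptions and in which the KS statistic diverges under the null. It also
contradicts Theorem 3 of Chen and Dubey (2025). The KS limit must therefore be
read in $[0,\infty]$. Our bound on the mean shows that the Donsker assertion
is true exactly when the Gaussian limit has a tight version.
\end{enumerate}

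The techniques have precedents. The index count is the classical one for
moments of $V$-statistics (Serfling, 1980), and Pan et al.\ (2018) analyzed
ball discrepancies as $V$-statistics. The interpolation follows the proof of
the Sudakov--Fernique inequality by Chatterjee (2005). We combine it with the
leave-one-out step and the stability of soft-maximum weights used by
Chernozhukov et al.\ (2013); see Sharma (2023) for related comparisons of
expected suprema. What matters here is that the interpolation error is kept as
a \emph{factor} close to one, which allows $e^{o(\sqrt n)}$ coordinates.
Gaussian approximation of suprema without a Donsker property is studied by
Chernozhukov et al.\ (2014) and Giessing (2023). Donsker criteria that combine
a tight Gaussian limit with control at scale $n^{-1/2}$ go back to Gin\'e and
Zinn (1984) and Andersen et al.\ (1988). The criterion in (iii) is of that
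kind, and we do not claim it as new. Our counterexample uses balls to
reproduce a known non-Donsker class, the subsets of the integers when
$\sum_j\sqrt{p_j}=\infty$ (Durst and Dudley, 1981).

Section~\ref{sec:basic} fixes notation and lists the textbook facts we use.
Section~\ref{sec:null} states the theorem, Section~\ref{sec:example} describes
the counterexample, and Section~\ref{sec:disc} comments on their scope. All
proofs are in the supplement that follows the references.

\section{Basic concepts and notation}\label{sec:basic}

Let $X,X',X_1,X_2,\ldots$ be iid with Borel law $\mu$ on a separable metric
space $(\Omega,d)$. Put $S:=\Omega\times\R_{\ge0}$. For $s=(\omega,t)\in S$,
write
\[
y_s(x):=1_{\{d(\omega,x)\le t\}},\qquad
F^\mu(s)=F^\mu_\omega(t):=\mu y_s,\qquad \cY:=\{y_s:s\in S\}.
\]
Let $P_n$ be the empirical measure and $\G_nh:=\sqrt n(P_n-\mu)h$. Let $\G$ be
the $\mu$-Brownian bridge, the centered Gaussian process on $L^2(\mu)$ with
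covariance $\mu(gh)-\mu g\,\mu h$. Both processes are linear and vanish on
constants. Set $\rho(g,h)^2:=\mathsf{Var}((g-h)(X))$. For quantities that may
not be measurable, $\convl$ and $o_\Pb(1)$ refer to outer expectation $\E^*$
and outer probability.

Serrano et al.\ (2026) make two standing regularity assumptions, in which
$N(\varepsilon,\Omega,d)$ is the covering number:
\begin{itemize}[leftmargin=3.5em]
\item[(b.1)] $\varepsilon\log N(\varepsilon,\Omega,d)\to0$ as
$\varepsilon\to0^+$.
\item[(b.2$'$)] All the functions $F^\mu_\omega$ are $K$-Lipschitz on
$\R_{\ge0}$, for a common $K>0$.
\end{itemize}
For identifiability they also assume either a negative-type condition on
$\Omega$ or the doubling condition
\begin{itemize}[leftmargin=3.5em]
\item[(a.2)] $\limsup_{r\to0^+}\mu(B(\omega,2r))/\mu(B(\omega,r))$ is bounded
over $\omega\in\mathrm{supp}(\mu)$.
\end{itemize}
Identifiability plays no role in our theorem, and (b.1) and (b.2$'$) enter
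only through their consequence (Lemma~\ref{lem:brackets})
\begin{itemize}[leftmargin=3.5em]
\item[(b)] $\varepsilon\log N_{[]}(\varepsilon,\cY)\to0$ as
$\varepsilon\to0^+$.
\end{itemize}
Here $N_{[]}(\varepsilon,\cH)$ is the least number of brackets
$[l,u]=\{h:l\le h\le u\}$ with $\mu(u-l)\le\varepsilon$ that cover $\cH$.

We use the following standard facts.
\begin{itemize}[leftmargin=3.5em]
\item[(F1)] In a separable Hilbert space, normalized sums of iid centered
square-integrable elements converge in law to the centered Gaussian element
with the same covariance (van der Vaart and Wellner, 1996, Section 1.8).
\item[(F2)] If $(\xi_1,\ldots,\xi_N)$ is centered Gaussian with variances at
most $v$, then $\E\max_j\xi_j\le\sqrt{2v\log N}$ and
$\mathsf{Var}(\max_j|\xi_j|)\le v$ (Boucheron et al., 2013, Section 2.5 and
Theorem 5.8).
\item[(F3)] The restriction of $\G$ to a class $\cF$ has a tight version in
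$\ell^\infty(\cF)$ if and only if $(\cF,\rho)$ is totally bounded and some
version has uniformly $\rho$-continuous paths. In that case $\cF$ is Donsker
provided that
$\lim_{\delta\to0}\limsup_n\E^*\sup_{\rho(f,g)<\delta}|\G_n(f-g)|=0$
(van der Vaart and Wellner, 1996, Section 1.5).
\end{itemize}

\section{Null asymptotics}\label{sec:null}

\subsection{Simple null hypothesis}

When $H_0$ states that $\mu=\mu_0$, the process of interest is
$\G_n^{\mu_0}(s):=\sqrt n\,(P_ny_s-F^{\mu_0}(s))$. To treat both hypotheses at
once, we set $b_s:=0$ and $\psi:=0$ in this case.

\subsection{Composite null hypothesis}

Now $H_0$ states that $\mu=\mu_{\theta_0}$ for an unknown $\theta_0$ in an
open set $\Theta\subset\R^p$. As in Serrano et al.\ (2026), the estimator
$\hat\theta$ is associated with measurable functions
$\psi_\theta:\Omega\to\R^p$, and we assume:
\begin{itemize}[leftmargin=3.5em]
\item[(c)] Near $\theta_0$,
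$\|\psi_\theta-\psi_{\theta'}\|\le L\|\theta-\theta'\|$ for some
$L\in L^2(\mu)$. The function $\psi:=\psi_{\theta_0}$ is square integrable.
The map $\theta\mapsto\mu\psi_\theta$ vanishes at $\theta_0$ and has a
nonsingular derivative $V$ there. Finally, $\hat\theta\to\theta_0$ in
probability and $P_n\psi_{\hat\theta}=o_\Pb(n^{-1/2})$.
\item[(d)] The map $\theta\mapsto F^{\mu_\theta}\in\ell^\infty(S)$ is
differentiable at $\theta_0$. Its derivative is a bounded function
$\dot F^{\theta_0}:S\to\R^p$.
\end{itemize}
Condition (c) gathers their conditions (c.1)--(c.5). By Theorem 5.21 of van
der Vaart (1998), it gives
\begin{equation}\label{eq:bahadur}
\sqrt n(\hat\theta-\theta_0)=-V^{-1}\G_n\psi+o_\Pb(1).
\end{equation}
Set $b_s^\top:=\dot F^{\theta_0}(s)^\top V^{-1}$. There are two fitted
processes,
\[
\widetilde\G_n(s):=\sqrt n\,\big(P_ny_s-F^{\mu_{\hat\theta}}(s)\big),\qquad
\widehat\G_n(s):=\widetilde\G_n(s)
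+\sqrt n\,\dot F^{\hat\theta}(s)^\top\widehat V^{-1}P_n\psi_{\hat\theta}.
\]
The second uses an estimator $\widehat V$ of $V$ and the derivative at
$\hat\theta$. For it we also assume:
\begin{itemize}[leftmargin=3.5em]
\item[(e)] $\sup_s\|\dot F^{\hat\theta}(s)\|\,\|\widehat V^{-1}\|=O_\Pb(1)$.
\end{itemize}

\subsection{Test statistics}

Under either hypothesis, define
\[
f_s:=y_s-F^\mu(s)+b_s^\top\psi,\qquad \cF:=\{f_s:s\in S\},\qquad
\G_0(s):=\G f_s.
\]
Thus $\G_0$ is centered Gaussian with covariance $\mu(f_sf_{s'})$. It is the
process that Serrano et al.\ (2026) denote by $\G_0$ in the simple case and by
$\tilde\G_0$ in the composite case.

Let $\lambda$ be the law of $(X,d(X,X'))$, and let
$\lambda_n:=n^{-2}\sum_{i,j}\delta_{(X_i,d(X_i,X_j))}$. The statistics
associated with a process $\Z_n$ on $S$ are
\[
T_n^{\mathrm{KS}}:=\sup_{s\in S}|\Z_n(s)|,\qquad
T_n^{\mathrm{CM}}:=\int_S\Z_n^2\,\rd\lambda_n.
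\]
As usual, integrals of $\G_0$ refer to a jointly measurable version. Its
supremum is $\sup_k|\G h_k|$ for any $\rho$-dense sequence $(h_k)$ in $\cF$,
which is the pathwise supremum of any separable version.

\begin{theorem}[Null limits]\label{thm:main}
Let $\Z_n$ be $\G_n^{\mu_0}$ under the simple null, or $\widetilde\G_n$ under
the composite null with {\rm(c)} and {\rm(d)}, or $\widehat\G_n$ under the
composite null with {\rm(c)}, {\rm(d)}, and {\rm(e)}. Then
\begin{equation}\label{eq:linear}
\sup_{s\in S}|\Z_n(s)-\G_nf_s|=o_\Pb(1),
\end{equation}
and the following statements hold.
\begin{enumerate}[label=(\roman*)]
\item With no further assumption,
\[
T_n^{\mathrm{CM}}\convl\int_S\G_0^2\,\rd\lambda
=\int_{\Omega\times\R_{\ge0}}\G_0(\omega,t)^2\,
\rd F^\mu_\omega(t)\,\rd\mu(\omega).
\]
\item Under {\rm(b)}, and in particular under {\rm(b.1)} and {\rm(b.2$'$)},
\[
T_n^{\mathrm{KS}}\convl M:=\sup_{s\in S}|\G_0(s)|\quad\text{in }[0,\infty].
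\]
Either $\E M<\infty$ or $M=\infty$ almost surely.
\item Under {\rm(b)}, the class $\cF$ is Donsker if and only if $\G_0$ has a
tight version in $\ell^\infty(S)$. In that case $\Z_n\convl\G_0$ in
$\ell^\infty(S)$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) contain Theorems 4.2 and 4.3 of Serrano et al.\ (2026),
without the uniform continuity of $\dot F^{\theta_0}$ that they assume for the
CM statistic. Part (iii) and \eqref{eq:linear} give the corrected form of
their Theorem 4.1.

\begin{remark}\label{rem:dudley}
Under (b.2$'$), the limit $\G_0$ is tight whenever
$\int_0^1\sqrt{\log N(\varepsilon^2,\Omega,d)}\,\rd\varepsilon<\infty$. This
includes all spaces with $\log N(\varepsilon,\Omega,d)=O(\varepsilon^{-\alpha})$
for some $\alpha<1$. Indeed, Lemma~\ref{lem:brackets} and the boundedness of
$b_s$ give
$N(c\varepsilon,\cF,\rho)=O(\varepsilon^{-2-p}N(\varepsilon^2,\Omega,d))$ for
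some $c>0$. Hence $\int_0^1\sqrt{\log N(\varepsilon,\cF,\rho)}\,\rd\varepsilon$
is finite, which is the sufficient condition of Dudley (1967) for uniformly
continuous paths.
\end{remark}

\section{A non-Donsker class of balls}\label{sec:example}

For $j\in J:=\{3,4,\ldots\}$, put
\[
a_j:=\frac1{j(\log j)^{1/2}},\qquad q_j:=\frac c{j(\log j)^{3/2}},
\]
where $c$ is chosen so that $\sum_jq_j=1/2$. Let $\cA$ be the family of finite
subsets of $J$. On the countable disjoint union $\Lambda:=J\sqcup\cA$, define
the distance between distinct points by
\[
d_0(j,k):=\max\{a_j,a_k\},\qquad
d_0(A,A'):=\max_{j\in A\triangle A'}a_j,\qquad
d_0(A,j):=1-a_j1_A(j).
\]
Let $\nu$ be a probability measure on $\Lambda$ that charges every point and
has $\nu\{j\}=q_j$. Finally, set
\[
\Omega:=\Lambda\times[0,1],\qquad d((z,u),(z',u')):=d_0(z,z')+|u-u'|,\qquad
\mu:=\nu\otimes\mathrm{Leb}.
\]

\begin{proposition}\label{prop:example}
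The measure $\mu$ has full support, and {\rm(a.2)}, {\rm(b.1)}, and
{\rm(b.2$'$)} hold. Under the simple null $\mu_0=\mu$, one has $M=\infty$
almost surely and $T_n^{\mathrm{KS}}\to\infty$ in probability, so $\cF$ is not
Donsker. The same conclusions hold under a composite null for a one-parameter
exponential family that satisfies {\rm(c)} and {\rm(d)}.
\end{proposition}

\section{Discussion}\label{sec:disc}

The two limits depend on the space in different ways. The CM limit needs only
separability. For the KS statistic, condition (b) makes the supremum behave
like its Gaussian counterpart, but does not make that counterpart finite.
Remark~\ref{rem:dudley} rules out an infinite limit on spheres and on bounded
subsets of Euclidean spaces.

Serrano et al.\ (2026) ask whether (b) can replace (b.1) and (b.2$'$).
Theorem~\ref{thm:main} answers this for the null limits. We have not
re-examined their results on alternatives, the bootstrap, or maximization over
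the sample. Those that invoke a Donsker property need it to be verified
separately, for instance by part (iii). We make no claim about the Donsker
theorem of Dubey et al.\ (2024), which imposes stronger conditions on the
profile densities.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt\parsep=0pt}
\item Andersen, N. T., Gin\'e, E., Ossiander, M., and Zinn, J. (1988). The
central limit theorem and the law of iterated logarithm for empirical
processes under local conditions. \emph{Probab. Theory Related Fields},
77:271--305.
\item Boucheron, S., Lugosi, G., and Massart, P. (2013). \emph{Concentration
Inequalities}. Oxford University Press.
\item Chatterjee, S. (2005). An error bound in the Sudakov--Fernique
inequality. arXiv:math/0510424.
\item Chen, Y. and Dubey, P. (2025). DiPMInd: Distance profile based mutual
independence testing for random objects. arXiv:2412.06766.
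\item Chernozhukov, V., Chetverikov, D., and Kato, K. (2013). Gaussian
approximations and multiplier bootstrap for maxima of sums of high-dimensional
random vectors. \emph{Ann. Statist.}, 41:2786--2819.
\item Chernozhukov, V., Chetverikov, D., and Kato, K. (2014). Gaussian
approximation of suprema of empirical processes. \emph{Ann. Statist.},
42:1564--1597.
\item Dubey, P., Chen, Y., and M\"uller, H.-G. (2024). Metric statistics:
Exploration and inference for random objects with distance profiles.
\emph{Ann. Statist.}, 52:757--792.
\item Dudley, R. M. (1967). The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes. \emph{J. Funct. Anal.}, 1:290--330.
\item Durst, M. and Dudley, R. M. (1981). Empirical processes,
Vapnik--Chervonenkis classes and Poisson processes. \emph{Probab. Math.
Statist.}, 1:109--115.
\item Giessing, A. (2023). Gaussian and bootstrap approximations for suprema
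of empirical processes. arXiv:2309.01307.
\item Gin\'e, E. and Zinn, J. (1984). Some limit theorems for empirical
processes. \emph{Ann. Probab.}, 12:929--989.
\item Pan, W., Tian, Y., Wang, X., and Zhang, H. (2018). Ball divergence:
Nonparametric two sample test. \emph{Ann. Statist.}, 46:1109--1137.
\item Serfling, R. J. (1980). \emph{Approximation Theorems of Mathematical
Statistics}. Wiley.
\item Serrano, D., Garc\'ia-Portugu\'es, E., and Van Keilegom, I. (2026).
Goodness-of-fit for distributions on metric spaces. arXiv:2609.38158.
\item Sharma, S. (2023). Dimension-free comparison estimates for suprema of
some canonical processes. arXiv:2312.14308.
\item van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge
University Press.
\item van der Vaart, A. W. and Wellner, J. A. (1996). \emph{Weak Convergence
and Empirical Processes}. Springer.
\end{list}}

\newpage
\section*{Supplement: proofs}
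\appendix

\section{Proofs of Section \ref{sec:null}}

We state three lemmas, whose proofs are in Section~\ref{sec:lemmas}. None of
them is needed for the CM statistic. The first is the elementary bracketing
bound behind Proposition 4 of Chen and Dubey (2025).

\begin{lemma}\label{lem:brackets}
Under {\rm(b.2$'$)},
$N_{[]}(3K\varepsilon,\cY)\le
N(\varepsilon,\Omega,d)\,(1+\mathrm{diam}(\Omega)/\varepsilon)$.
Hence {\rm(b.1)} and {\rm(b.2$'$)} imply {\rm(b)}.
\end{lemma}

The second is the finite-dimensional comparison.

\begin{lemma}\label{lem:compare}
Let $Y_1,\ldots,Y_n$ be independent centered random vectors in $\R^N$ with
$\|Y_i\|_\infty\le a$. Let $\xi$ be centered Gaussian with the covariance of
$Y:=\sum_iY_i$. For every $\beta>0$,
\[
\E\max_jY^{(j)}\le e^{2\beta a}\,\E\max_j\xi^{(j)}+\frac{\log N}{\beta}.
\]
\end{lemma}

The third transfers this comparison to classes built from balls. Write
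$\gamma(\cH)$ for the supremum of $\E\max_{h\in\cH'}\G h$ over finite nonempty
$\cH'\subset\cH$.

\begin{lemma}\label{lem:mean}
Assume {\rm(b)} and fix $C<\infty$. Let $\cH$ be a nonempty class whose
members equal, up to additive constants, $y-y'+c^\top\psi$ with
$y,y'\in\cY\cup\{0\}$ and $\|c\|\le C$. Then
\[
\limsup_{n\to\infty}\E^*\sup_{h\in\cH}\G_nh\le\gamma(\cH).
\]
\end{lemma}

To handle unbounded $\psi$, put $\psi^r:=\psi1_{\{\|\psi\|\le r\}}$. Computing
variances gives
\begin{equation}\label{eq:trunc}
\max\big\{\E\|\G_n(\psi-\psi^r)\|,\ \E\|\G(\psi-\psi^r)\|\big\}
\le\eta_r:=\big(\mu\|\psi-\psi^r\|^2\big)^{1/2},
\end{equation}
and $\eta_r\to0$ as $r\to\infty$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under the simple null, $\Z_n(s)=\G_nf_s$. Under the composite null, (d) and
\eqref{eq:bahadur} give, uniformly in $s$,
\[
\widetilde\G_n(s)
=\G_ny_s-\dot F^{\theta_0}(s)^\top\sqrt n(\hat\theta-\theta_0)+o_\Pb(1)
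=\G_nf_s+o_\Pb(1).
\]
By (e) and $P_n\psi_{\hat\theta}=o_\Pb(n^{-1/2})$, also
$\sup_s|\widehat\G_n(s)-\widetilde\G_n(s)|=o_\Pb(1)$. This proves
\eqref{eq:linear}. Both $T_n^{\mathrm{KS}}$ and $(T_n^{\mathrm{CM}})^{1/2}$
are $1$-Lipschitz functions of $\Z_n$ in the supremum norm. We may therefore
take $\Z_n(s)=\G_nf_s$ from now on. Put $C:=\sup_s\|b_s\|<\infty$.

\medskip
\emph{Proof of (i).} The map $(s,x)\mapsto y_s(x)$ is jointly measurable by
separability. So each profile is Borel in $s$, and so is $b_s$, a limit of
difference quotients of profiles. The random functions $s\mapsto f_s(X_i)$ are
thus iid centered square-integrable elements of the separable space
$L^2(\lambda)$. By (F1),
$\|\Z_n\|_{L^2(\lambda)}\convl\|\G_0\|_{L^2(\lambda)}$. It remains to show that
\begin{equation}\label{eq:swap}
\|\Z_n\|_{L^2(\lambda_n)}-\|\Z_n\|_{L^2(\lambda)}=o_\Pb(1).
\end{equation}

Let $g_s$ be $y_s+b_s^\top\psi^r$ minus its $\mu$-mean, so that
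$|g_s|\le B:=1+2Cr$. Define
\[
h(x,x',u,v):=g_{(x,d(x,x'))}(u)\,g_{(x,d(x,x'))}(v)
-\int g_s(u)g_s(v)\,\rd\lambda(s).
\]
Then $|h|\le2B^2$. Moreover, $h$ integrates to zero in $u$ alone, in $v$
alone, and in $(x,x')$ jointly. Expanding the square gives
\[
D_n:=\int(\G_ng_s)^2\,\rd(\lambda_n-\lambda)(s)
=\frac1{n^3}\sum_{i,j,k,l=1}^nh(X_i,X_j,X_k,X_l).
\]
Hence $n^6\,\E D_n^2$ is a sum of expectations indexed by
$(i,j,k,l,i',j',k',l')$. Call one of these eight entries \emph{single} if its
value appears only once among them. A term vanishes if one of $k,l,k',l'$ is
single, if $i$ and $j$ are both single, or if $i'$ and $j'$ are both single.
A nonzero term therefore has at most two single entries, and so at most
$2+6/2=5$ distinct values. There are at most $5^8n^5$ such tuples, whence
$\E D_n^2\le4\cdot5^8B^4/n$.

Replacing $f_s$ by $g_s$ changes each norm in \eqref{eq:swap} by at most
$C\|\G_n(\psi-\psi^r)\|$. By \eqref{eq:trunc} and
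$|\sqrt x-\sqrt{x'}|\le|x-x'|^{1/2}$, the left side of \eqref{eq:swap} has
mean absolute value at most $(\E D_n^2)^{1/4}+2C\eta_r$. Let $n\to\infty$ and
then $r\to\infty$.

\medskip
\emph{Proof of (ii).} Let $(h_k)$ be $\rho$-dense in $\cF$, and set
\[
T_{n,k}:=\max_{j\le k}|\G_nh_j|\le T_n^{\mathrm{KS}},\qquad
M_k:=\max_{j\le k}|\G h_j|\uparrow M.
\]
The multivariate central limit theorem gives $T_{n,k}\convl M_k$ for each $k$.

Suppose that $\E M=\infty$. Then $\E M_k\to\infty$, while
$\mathsf{Var}(M_k)\le\sup_s\mu f_s^2<\infty$ by (F2). Chebyshev's inequality
shows that $M=\infty$ almost surely. For every $x$,
$\liminf_n\Pb(T_{n,k}>x)\ge\Pb(M_k>x)$, which tends to $1$ as $k\to\infty$.
Thus $T_n^{\mathrm{KS}}\to\infty$ in probability.

Suppose that $\E M<\infty$. Lemma~\ref{lem:mean} with $\cH=\cF\cup(-\cF)$
gives $\limsup_n\E^*T_n^{\mathrm{KS}}\le\E M$, while weak convergence gives
$\liminf_n\E T_{n,k}\ge\E M_k$. Since $T_{n,k}\le T_n^{\mathrm{KS}}$,
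\[
\limsup_n\E^*|T_n^{\mathrm{KS}}-T_{n,k}|\le\E M-\E M_k.
\]
For every bounded $1$-Lipschitz $\varphi$, it follows that
\[
\limsup_n|\E^*\varphi(T_n^{\mathrm{KS}})-\E\varphi(M)|\le2(\E M-\E M_k).
\]
The right side tends to $0$ as $k\to\infty$.

\medskip
\emph{Proof of (iii).} A Donsker class has a tight limit by definition.
Conversely, suppose that $\G_0$ is tight, and take the uniformly continuous
version from (F3). Then $M<\infty$, so $\E M<\infty$ by (ii). Apply
Lemma~\ref{lem:mean}, with constant $2C$, to the symmetric class
$\{f-g:f,g\in\cF,\ \rho(f,g)<\delta\}$:
\[
\limsup_n\E^*\sup_{\rho(f,g)<\delta}|\G_n(f-g)|
\le\E\sup_{\rho(f,g)<\delta}|\G f-\G g|.
\]
The last supremum is at most $2M$ and tends to $0$ almost surely as
$\delta\to0$. Dominated convergence and (F3) show that $\cF$ is Donsker.
Together with \eqref{eq:linear}, this gives $\Z_n\convl\G_0$.
\end{proof}

\section{Proofs of Section \ref{sec:example}}

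\begin{proof}[Proof of Proposition \ref{prop:example}]
\emph{The assumptions.} On each of $J$ and $\cA$, $d_0$ is an ultrametric
bounded by $a_3<1/2$. Distances between the two parts lie in $[1/2,1]$ and
satisfy
\[
|d_0(A,j)-d_0(A,k)|\le d_0(j,k),\qquad |d_0(A,j)-d_0(A',j)|\le d_0(A,A').
\]
Hence $d_0$ is a metric. The measure $\mu$ has full support because $\nu$
charges every point.

The number $m$ of indices with $a_j>\varepsilon$ is $o(1/\varepsilon)$. These
indices, one further index, and the $2^m$ sets formed from these indices make
up an $\varepsilon$-net of $\Lambda$. Therefore
$N(2\varepsilon,\Omega,d)\le(m+1+2^m)(1+1/\varepsilon)$, which gives (b.1).

Given the first coordinate of $X$, the variable $d(\omega,X)$ has a density
bounded by $2$. This gives (b.2$'$).

For $\omega=(z,u)$, let $\ell(r)$ be the length of $[0,1]\cap(u-r,u+r)$. Then
\[
\nu\{z\}\,\ell(r)\le\mu(B(\omega,r))\le\nu(B(z,r))\,\ell(r).
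\]
Since $\nu(B(z,r))\downarrow\nu\{z\}>0$ and $\ell(2r)\le2\ell(r)$, condition
(a.2) holds with bound $2$.

\medskip
\emph{The Gaussian supremum.} Let $B_A$ be the closed ball with center $(A,0)$
and radius $1$. Up to a null set,
\[
B_A=\bigcup_{j\in A}R_j\ \cup\ C_A,\qquad R_j:=\{j\}\times[0,a_j],\qquad
C_A\subset\cA\times[0,1].
\]
The sets $R_j$ are disjoint, with masses $p_j=a_jq_j=c/(j\log j)^2$.

Write $\G1_B=W(B)-\mu(B)W(\Omega)$, where $W$ is white noise with control
measure $\mu$. Choose the random set $A_k:=\{j\in J:j\le k,\ W(R_j)>0\}$. It is
independent of the noise on $\cA\times[0,1]$, so $\E W(C_{A_k})=0$. As
$\E|W(\Omega)|\le1$,
\[
\E M\ge\E\,\G1_{B_{A_k}}\ge\sum_{j=3}^k\E\max\{W(R_j),0\}-1
=\sqrt{\frac c{2\pi}}\,\sum_{j=3}^k\frac1{j\log j}-1\to\infty.
\]
By Theorem~\ref{thm:main}(ii), $M=\infty$ almost surely and
$T_n^{\mathrm{KS}}\to\infty$ in probability. This excludes weak convergence in
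$\ell^\infty(S)$.

\medskip
\emph{The composite null.} For $\theta\in\R$, let $\mu_\theta$ have density
proportional to $e^{\theta u}$ with respect to $\mu$, and take $\theta_0=0$.
Each density is bounded away from $0$ and $\infty$, so (a.2) and (b.2$'$)
persist. The density is differentiable in $\theta$ in the supremum norm, which
gives (d).

The mean $\tau(\theta)$ of $u$ under $\mu_\theta$ is a smooth bijection from
$\R$ onto $(0,1)$ with $0<\tau'\le1/4$. Hence (c) holds for
$\psi_\theta(z,u):=u-\tau(\theta)$ and $\hat\theta:=\tau^{-1}(P_nu)$. The limit
process differs from the simple-null one by $b_s\G\psi$, and $b_s$ is bounded.
So again $\E M=\infty$, and Theorem~\ref{thm:main}(ii) applies as before.
\end{proof}

\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:brackets}]
The claim is trivial if $\Omega$ is a single point. Otherwise $\mu$ has no
atoms, since an atom at $x$ would make $F^\mu_\omega$ jump at $d(\omega,x)>0$
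for $\omega\ne x$. Thus each profile, extended by $0$ to negative radii, is
$K$-Lipschitz on $\R$.

It suffices to consider radii $t\le\mathrm{diam}(\Omega)$. Let $(\omega_i)$ be
a minimal $\varepsilon$-net. If $d(\omega,\omega_i)\le\varepsilon$ and
$k\varepsilon\le t<(k+1)\varepsilon$, the triangle inequality gives
\[
y_{(\omega_i,(k-1)\varepsilon)}\le y_{(\omega,t)}
\le y_{(\omega_i,(k+2)\varepsilon)}.
\]
This bracket has size at most $3K\varepsilon$, and $k$ takes at most
$1+\mathrm{diam}(\Omega)/\varepsilon$ values.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compare}]
Let $\Phi(w):=\beta^{-1}\log\sum_je^{\beta w_j}$, so that
$0\le\Phi(w)-\max_jw_j\le\beta^{-1}\log N$. With the weights
$\pi_j(w):=e^{\beta w_j}/\sum_ke^{\beta w_k}$, the Hessian of $\Phi$ is a
variance:
\[
H_w(v):=v^\top\nabla^2\Phi(w)v=\beta\min_{c\in\R}\sum_j\pi_j(w)(v_j-c)^2.
\]
Put $\sigma:=e^{2\beta a}$. If $\|w'-w\|_\infty\le a$, then
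$\pi_j(w')\le\sigma\pi_j(w)$ for all $j$, and therefore
\begin{equation}\label{eq:stable}
H_{w'}(v)\le\sigma H_w(v).
\end{equation}

Take $\xi$, $(Y_i)$, and a copy $(Y_i')$ of $(Y_i)$ to be independent. Define
$W_t:=\sqrt t\,Y+\sigma\sqrt{1-t}\,\xi$. The first two derivatives of $\Phi$
are bounded, so $\phi(t):=\E\Phi(W_t)$ is continuous on $[0,1]$ and
differentiable on $(0,1)$. Gaussian integration by parts, with
$\mathsf{Cov}(\xi)=\sum_i\E Y_i'Y_i'^\top$, gives
\[
2\phi'(t)=\sum_{i=1}^n\Big(t^{-1/2}\,\E\big[Y_i^\top\nabla\Phi(W_t)\big]
-\sigma^2\,\E H_{W_t}(Y_i')\Big).
\]
The vector $U_i:=W_t-\sqrt t\,Y_i$ is independent of $Y_i$, so
$\E[Y_i^\top\nabla\Phi(U_i)]=0$. Using \eqref{eq:stable} twice,
\begin{align*}
t^{-1/2}\,\E\big[Y_i^\top\nabla\Phi(W_t)\big]
&=\int_0^1\E H_{U_i+x\sqrt tY_i}(Y_i)\,\rd x\\
&\le\sigma\,\E H_{U_i}(Y_i)=\sigma\,\E H_{U_i}(Y_i')
\le\sigma^2\,\E H_{W_t}(Y_i').
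\end{align*}
Hence $\phi'\le0$, so $\E\Phi(Y)\le\E\Phi(\sigma\xi)$. The bounds on
$\Phi-\max$ give the claim.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:mean}]
Discard the additive constants. Assume first that $\|\psi\|\le r$, so that
$|h|\le B:=1+Cr$ on $\cH$. Bracketing $y$ and $y'$, and choosing an
$(\varepsilon/r)$-net for $c$, gives
\[
N_{[]}(4\varepsilon,\cH)\le
\big(N_{[]}(\varepsilon,\cY)+1\big)^2(1+2Cr/\varepsilon)^p.
\]
So $\varepsilon\log N_{[]}(\varepsilon,\cH)\to0$ by (b).

Fix $\delta>0$ and put $\varepsilon:=\delta/\sqrt n$. Cover $\cH$ by
$N:=N_{[]}(\varepsilon,\cH)$ brackets $[l_j,u_j]$ with values in $[-B,B]$, and
pick $h_j\in\cH$ in each. Every $h\in[l_j,u_j]$ satisfies
\[
\G_nh\le\G_nu_j+\sqrt n\,\mu(u_j-h)\le\G_nu_j+\delta.
\]
Also $\mu(u_j-h_j)^2\le2B\varepsilon$, so (F2) gives
$\E\max_j\G u_j\le\gamma(\cH)+2\sqrt{B\varepsilon\log N}$.

Apply Lemma~\ref{lem:compare} to $Y_i:=n^{-1/2}(u_j(X_i)-\mu u_j)_{j\le N}$,
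with $a=2B/\sqrt n$ and $\beta=\delta\sqrt n$. This yields
\[
\E^*\sup_{h\in\cH}\G_nh\le\delta
+e^{4B\delta}\Big(\gamma(\cH)+2\sqrt{B\varepsilon\log N}\Big)
+\frac{\varepsilon\log N}{\delta^2}.
\]
Let $n\to\infty$, so that $\varepsilon\log N\to0$, and then let $\delta\to0$.

For general $\psi$, fix one representation of each $h\in\cH$, and form $\cH^r$
by replacing $\psi$ with $\psi^r$. By \eqref{eq:trunc} and the bounded case,
\[
\limsup_n\E^*\sup_{h\in\cH}\G_nh\le\gamma(\cH^r)+C\eta_r
\le\gamma(\cH)+2C\eta_r.
\]
Letting $r\to\infty$ completes the proof.
\end{proof}

\end{document}
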